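# Predictions for $Z$-boson production with an anti-$k_T$ $b$-jet beyond $\mathcal O(\alpha_s^3)$: resummation of the soft mass logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross-section for a $Z$-boson and a standard anti-$k_T$ $b$-jet, with flavour counted modulo two, contains logarithms $L$ of the $b$-quark mass which parton distributions do not absorb. They arise from soft $b\bar b$ pairs that straddle the jet boundary. We resum the leading tower, of relative order $\alpha_s^{n+1}L^n$, and show how to match it to the $\mathcal O(\alpha_s^3)$ prediction. The evolution is solved in closed form for a circular cone and arbitrary emitter directions, which describes anti-$k_T$ jets up to terms of order $R^4$. In hadron collisions the result is exact in colour through $\mathcal O(\alpha_s^5)$, and beyond that order it omits only colour-suppressed Glauber terms. We give the $\mathcal O(\alpha_s^4)$ double logarithm analytically. For narrow jets with transverse momenta between 100 GeV and 1 TeV, gluon radiation enhances the leading-logarithmic rate of flavour change by a factor of about two to three.

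## Introduction

The process $pp\to Z+b\text{-jet}$ tests the heavy-flavour content of the proton and is a background to many LHC measurements. Its first $\mathcal O(\alpha_s^3)$ prediction [1] combined a massless next-to-next-to-leading order (NNLO) calculation with finite-mass effects. That calculation required the flavour-$k_T$ algorithm [2], whereas experiments use anti-$k_T$ jets [3]. The data were therefore unfolded with a parton shower, a 12% correction to be compared with a scale uncertainty of about 2%.

Several flavour definitions with exact or approximate anti-$k_T$ kinematics have since been proposed [4]. A massive four-flavour calculation at $\mathcal O(\alpha_s^4)$ has been matched to a shower [5]. It has also become possible to keep the ordinary algorithm in a five-flavour calculation, calling a jet flavoured if it contains an odd number of $b$-quarks and antiquarks. A soft pair with one member inside the jet then produces a mass logarithm. Larkoski computed its lowest-order coefficient through $\mathcal O(R^2)$ [6]. Generet obtained the complete leading-power mass dependence at NNLO, including for $Z+b$-jet production [7].

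The higher logarithms remain an open issue in this approach. They grow as $\alpha_s^{n+1}L^n$ and may become significant beyond NNLO [7]. They also multiply the $Z+$light-jet cross-section, which is much larger than the signal.

Here we resum this tower. The appearance of the BFKL equation in soft heavy-quark production is due to Marchesini and Mueller [8]. Its conformal and finite-colour formulations were developed in [9,10], and it has very recently been applied to soft pairs in the charge–charge correlation [11]. What we add is the resummation for jet flavour, its exact solution in the presence of a jet boundary, and the resulting terms beyond $\mathcal O(\alpha_s^3)$. We first derive the result, and then compare it with its fixed-order expansion.

## Details of the Calculation

Let $\mu_H=p_TR$, where $p_T$ and $R$ are the transverse momentum and radius of the jet, and let $L=\ln(\mu_H/m_b)$. The matched cross-section is

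$$
d\sigma=d\sigma^{\rm FO}+\sum_B s_B\,\big(p_B-p_B^{(2)}\big)\,d\sigma_B .\tag{1}
$$

Here $d\sigma^{\rm FO}$ is the $\mathcal O(\alpha_s^3)$ anti-$k_T$ prediction of [7], and $B$ runs over the Born channels of $Z+$jet production. The sign is $s_B=+1$ for a light jet and $s_B=-1$ for a $b$-jet. The quantity $p_B$ is the probability that a soft pair straddles the boundary. Its $\mathcal O(\alpha_s^2)$ term $p_B^{(2)}$ is evaluated with the coupling used in $d\sigma^{\rm FO}$.

We will show that

$$
p_B=T_R\sum_{i<j}C_{ij}\int_{m_b}^{\mu_H}\frac{d\mu}{\mu}\,\frac{\alpha_s^2(\mu)}{\pi^2}\,G\big(t(\mu),X_{ij}\big),\qquad
t(\mu)=\frac{C_A}{\pi}\int_\mu^{\mu_H}\frac{d\mu'}{\mu'}\,\alpha_s(\mu'),\tag{2}
$$

where the sum is over pairs of Born partons, $C_{ij}=-\mathbf T_i\cdot\mathbf T_j$, and

$$
\boxed{\;G(t,X)=\frac{\pi}{16}\int_0^\infty\! d\nu\,\frac{(11+12\nu^2)\,e^{t\chi(\nu)}\,\varphi_{\frac12+i\nu}(X)}{(1+\nu^2)(\frac14+\nu^2)\cosh^2\pi\nu}-\frac{\pi^2}{24}\,e^{-4(1-\ln2)t}\,\varphi_{\frac32}(X).\;}\tag{3}
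$$

The function $\chi(\nu)=2\psi(1)-2\,{\rm Re}\,\psi(\frac12+i\nu)$ is the BFKL eigenvalue. The variable $X_{ij}$, defined in Eq. (12), locates two emitters relative to the cone. The $\varphi_h$ are the Legendre functions of Eq. (15), with $\varphi_h(1)=1$.

**Logarithmic counting.** Our starting point is the standard factorisation of energy-ordered soft radiation [10,12]. For soft particles an anti-$k_T$ jet is a rigid cone around the hard parton [3]. Collinear splittings preserve flavour modulo two, so their mass logarithms cancel in the final state and enter the parton distributions in the initial state [7].

The remaining logarithms come from energy integrals. A soft gluon supplies $\alpha_sL$. A single soft quark is power suppressed, so the members of a pair have comparable energies and together supply $\alpha_s^2L$. The leading tower thus contains one straddling pair and any number of strongly ordered gluons. Gluons softer than the pair do not affect the measurement and cancel by unitarity. Other quark pairs contribute at this accuracy only through the running coupling.

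We label directions by complex stereographic coordinates, on which Lorentz transformations act as Möbius maps [9]. The measurement function $S(x,y)$ equals one if exactly one of $x,y$ lies in the jet, and zero otherwise.

**Pair emission.** For pair mass $M\gg m_b$, write the quark momenta as $\frac M2(u\pm e)$, with $u^2=1$, $e^2=-1$ and $u\cdot e=0$. Let $z_\pm$ be their directions. After using colour conservation, the double-soft factor [13] reads

$$
\frac{8(4\pi\alpha_s)^2T_R}{M^4}\sum_{i<j}C_{ij}\Big[|\nabla Y_{ij}|^2-(e\cdot\nabla Y_{ij})^2\Big],\qquad Y_{ij}=\frac12\ln\frac{p_i\cdot u}{p_j\cdot u},
$$

where $\nabla$ is the gradient on the hyperboloid $u^2=1$. The phase space is $\frac{M^3dM\,d^3u}{8\pi(2\pi)^4}\frac{d\Omega_e}{4\pi}$, with $d^3u$ the invariant volume. For a symmetric function $f$ with $f(x,x)=0$, define

$$
\mathbf O_f=-\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,f(x_i,x_j),\tag{4}
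$$

$$
(\mathcal Wf)(x_i,x_j)=\frac1\pi\int d^3u\int\frac{d\Omega_e}{4\pi}\Big[|\nabla Y_{ij}|^2-(e\cdot\nabla Y_{ij})^2\Big]f(z_+,z_-).\tag{5}
$$

Any set of harder partons then emits straddling pairs at a rate $T_R(\alpha_s/\pi)^2\,\mathbf O_{\mathcal WS}$ per unit $\ln M$. The angular integrals converge because $S$ removes the collinear limits. The $M$ integral ends at the threshold $2m_b$.

**Gluon cascade.** Inserting one real or virtual gluon, harder than those already included, acts on the measured operator as $(\alpha_s/\pi)\,d\ln\mu\;\Gamma$. Apart from phases, which we treat below [10],

$$
\Gamma\mathbf O=-\sum_{k\ne l}\int d^2z\,w_{kl}(z)\Big[\mathbf T_k^a\,\mathbf O^{ab}_{+z}\,\mathbf T_l^b-\tfrac12\{\mathbf T_k\cdot\mathbf T_l,\mathbf O\}\Big],\tag{6}
$$

with $w_{kl}(z)=|x_k-x_l|^2/(2\pi|x_k-z|^2|z-x_l|^2)$. The operator $\mathbf O_{+z}$ includes the new gluon. For Eq. (4) it equals

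$$\delta^{ab}\mathbf O_f-\sum_i if^{acb}\,\mathbf T_i^c\,f(x_i,z).$$

The first term combines with the virtual correction into $\frac12\sum_{k\neq l} w_{kl}[\mathbf T_k^a,[\mathbf T_l^a,\mathbf O_f]]$. The double commutator of $\mathbf T_i\cdot\mathbf T_j$ equals $-C_A\mathbf T_i\cdot\mathbf T_j$ if $\{k,l\}=\{i,j\}$, and vanishes otherwise.

In the second term, contributions with $i\ne k,l$ cancel under $k\leftrightarrow l$. For $i=k$ or $i=l$ one has $if^{acb}\mathbf T_k^a\mathbf T_i^c\mathbf T_l^b=-\frac12C_A\mathbf T_k\cdot\mathbf T_l$. Hence, for any number of colours,

$$
\Gamma\mathbf O_f=C_A\,\mathbf O_{\mathcal Kf},\qquad
(\mathcal Kf)(x_i,x_j)=\int d^2z\,w_{ij}(z)\big[f(x_i,z)+f(z,x_j)-f(x_i,x_j)\big].\tag{7}
$$

This is the dipole BFKL kernel. Summing over ordered insertions gives Eq. (2), for any jet shape, with

$$
G=e^{t\mathcal K}\,\mathcal W S.\tag{8}
$$

**Eigenvalues.** Both kernels commute with Möbius maps. In particular they are diagonal on $f=|x-y|^{2\gamma}e^{in\arg(x-y)}$, with $n$ even and $0<{\rm Re}\,\gamma<1$. Writing $\bar\gamma=1-\gamma$, the eigenvalue of $\mathcal K$ is $2\psi(1)-\psi(\gamma+\frac{|n|}2)-\psi(\bar\gamma+\frac{|n|}2)$ [14].

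To find the eigenvalue $\omega_n(\gamma)$ of $\mathcal W$, use half-space coordinates $(v,\rho)$ for $u$, in which

$$d^3u=\frac{d^2v\,d\rho}{\rho^3},\qquad Y=\frac12\ln\frac{\rho^2+|v-x|^2}{\rho^2+|v-y|^2}+\text{const}.$$

If $e$ has polar angle $\vartheta$ and azimuth $\phi$, then $z_+-z_-=2\rho\,e^{i\phi}/\sin\vartheta$. The weight in Eq. (5) is quadratic in $e$, so $\omega_n=0$ for $|n|>2$.

The Fourier transform of $Y$ in $v$ is $-2\pi(\rho/k)K_1(k\rho)(e^{-ik\cdot x}-e^{-ik\cdot y})$, with $K_1$ a modified Bessel function. Parseval's identity then gives

$$
\mathcal Wf=\frac{2^{2\gamma+1}}{\pi}\int d^2k\;\frac{1-\cos k\cdot(x-y)}{k^{2+2\gamma}}\,e^{in\phi_k}\int_0^\infty d\tau\,\tau^{2\gamma+1}\big[\kappa_0K_0^2(\tau)+\kappa_1K_1^2(\tau)\big].\tag{9}
$$

The coefficients come from the average over $e$. For $n=0$,

$$(\kappa_0,\kappa_1)=\frac{\sqrt\pi\,\Gamma(1-\gamma)}{2\Gamma(\frac32-\gamma)}\,\frac{(2-2\gamma,\;2-\gamma)}{3-2\gamma},$$

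and the $k$ integral is $\pi\,2^{-2\gamma}f\,\Gamma(1-\gamma)/[\gamma\Gamma(1+\gamma)]$. For $n=2$ and $\gamma=\frac12$, one has $(\kappa_0,\kappa_1)=(0,-\pi/16)$, and the $k$ integral is $2\pi f/3$. The $K_0^2$ moment is $2^{2\gamma-1}\Gamma^4(1+\gamma)/\Gamma(2+2\gamma)$, and the $K_1^2$ moment is $(1+\gamma)/\gamma$ times this. Therefore

$$
\omega_0(\gamma)=\frac{\pi^2\cos\pi\gamma}{\sin^2\pi\gamma}\,\frac{2+3\gamma\bar\gamma}{(1-4\gamma^2)(3-2\gamma)}
=\frac{\pi^2}{32}\,\frac{11+12\nu^2}{1+\nu^2}\,\frac{\sinh\pi\nu}{\nu\cosh^2\pi\nu},\tag{10}
$$

where $\gamma=\frac12+i\nu$, and

$$
\omega_2(\tfrac12)=-\frac{\pi^3}{64}.\tag{11}
$$

Up to normalisation, these eigenvalues are familiar from the abelian quark-pair term of the next-to-leading BFKL kernel [15].

**Jet boundary.** It remains to expand $S$ in eigenfunctions. For a circular cone, map the boundary to the real axis. The Möbius maps preserving it leave one invariant of two points,

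$$
X=-1-\frac{8\,{\rm Im}\,x\;{\rm Im}\,y}{|x-y|^2}\in(-\infty,1],\qquad S=\Theta(1+X).\tag{12}
$$

On functions of $X$ the Casimir operator becomes

$$
D=-(x-y)^2\partial_x\partial_y=\partial_X(X^2-1)\partial_X.\tag{13}
$$

The Möbius images of the eigenfunctions above are $E_{h,\bar h}=\eta^h\bar\eta^{\bar h}$. Here $\eta=(x-y)/[(x-z)(y-z)]$ and $h,\bar h=\gamma\pm n/2$. They obey $DE=h(h-1)E$. Consider the convergent superpositions

$$
\int d^2z\,|{\rm Im}\,z|^{2\gamma-2}E_{\gamma,\gamma}\quad(\tfrac12<\gamma<1),\qquad
\int_{\mathbb R}dz\,E_{\frac12+k,\frac12-k}\quad(k=1,2,\dots).\tag{14}
$$

Both are invariant under maps preserving the boundary, so they depend only on $X$. Both are eigenfunctions of $D$, $\mathcal K$ and $\mathcal W$. Neither vanishes at $X=1$: the first is positive, and the second equals $2\pi(-1)^k$.

Near $X=-1$ an eigenfunction of $D$ behaves as $A\ln|1+X|+B$. A jump in $A$ or $B$ would generate a source on the jet boundary in the Casimir equation, which the integrals (14) satisfy without one. Continuity of $A$ and $B$, with regularity at $X=1$, fixes both integrals up to normalisation:

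$$
\varphi_h(X)=\begin{cases}P_{h-1}(X), & X>-1,\\[3pt] \dfrac{\sin\pi h}{\pi}\big[Q_{h-1}(-X)+Q_{-h}(-X)\big], & X<-1.\end{cases}\tag{15}
$$

Thus $\varphi_{k+1/2}$ has the eigenvalues of $n=2k$, $\gamma=\frac12$. By analytic continuation within $0<{\rm Re}\,\gamma<1$, the function $\varphi_{1/2+i\nu}$ has those of $n=0$, $\gamma=\frac12+i\nu$.

The same conditions make $(X^2-1)(fg'-f'g)$ continuous at $X=-1$, and $D$ self-adjoint on $L^2(dX)$. For $\lambda=h(h-1)$ and ${\rm Re}\,h>\frac12$, the solution of $(D-\lambda)U=S$ which obeys them and decays at infinity is

$$
U=-\frac1\lambda\Big[1+\frac{P_{h-1}(X)}{\cos\pi h}\Big]\quad(X>-1),\qquad
U=-\frac{2\tan\pi h}{\pi\lambda}\,Q_{h-1}(-X)\quad(X<-1).
$$

This resolvent has a cut along $\lambda<-\frac14$ and poles at $h=k+\frac12$. Its discontinuity and residues give the spectral expansion

$$
S=\frac2\pi\int_0^\infty\frac{\nu\,d\nu}{(\frac14+\nu^2)\sinh\pi\nu}\,\varphi_{\frac12+i\nu}
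+\frac2\pi\sum_{k\ge1}\frac{(-1)^{k+1}k}{k^2-\frac14}\,\varphi_{k+\frac12}.\tag{16}
$$

At $X=1$ the two terms equal $1-2/\pi$ and $2/\pi$, and correctly sum to one.

The kernel of $\mathcal W$ is positive and symmetric, and it has the positive eigenfunction $\varphi_{1/2}$. It is therefore bounded by Schur's test and may be applied term by term. It annihilates every discrete term except $k=1$, whose $\mathcal K$ eigenvalue is $-4(1-\ln2)$. Inserting Eqs. (10), (11) and (16) into Eq. (8) gives Eq. (3).

**Initial-state phases.** With two incoming partons, Eq. (6) acquires a Glauber term proportional to $i\pi[\mathbf T_1\cdot\mathbf T_2,\mathbf O]$. It vanishes when it is the hardest insertion, because $\mathbf T_1\cdot\mathbf T_2$ is a number on a three-parton Born state. A single phase also drops out, since all colour traces are real.

A contribution therefore needs two phases and a harder gluon in addition to the pair, and first occurs at $\mathcal O(\alpha_s^6)$ in the cross-section. Such terms vanish in the planar limit, although they can carry super-leading logarithms [16]. We omit them. The $\alpha_s^3L$, $\alpha_s^4L^2$ and $\alpha_s^5L^3$ terms are unaffected, and in $e^+e^-$ collisions no such terms arise.

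## Comparison with Fixed Order

**Jet geometry.** Label the beams 1, 2 and the jet 3. Then $C_{ij}=C_A/2$ for a quark–gluon pair, and $C_{ij}=C_F-C_A/2$ for the two quark legs. In the frame where the jet has zero rapidity, a circular cone of half-angle $R$ gives

$$
X_{13}=X_{23}=1-2\tan^2\frac R2,\qquad X_{12}=1-\frac{2}{\sin^2R}.\tag{17}
$$

The anti-$k_T$ boundary lies at polar angle $R[1-R^2(1+\cos2\phi)/12+\dots]$, where $\phi$ is the azimuth around the jet. The isotropic part of this deformation shifts $X_{13}$ by $\mathcal O(R^4)$. The $\cos2\phi$ part must be multiplied by the same harmonic of the radiation pattern, which is $\mathcal O(R^2)$ near the jet. The 12 dipole is itself $\mathcal O(R^2)$. At each order in $t$, Eq. (17) thus describes anti-$k_T$ jets up to $R^4$ times powers of $\ln R$.

**Expansion coefficients.** Write $G=G^{(0)}+t\,G^{(1)}+\dots$. For the jet–beam dipoles, use $\varphi_h(X_{13})=1+h(1-h)R^2/4+\mathcal O(R^4)$. Partial fractions reduce Eq. (3) to integrals $\pi\int_0^\infty d\nu\,f(\nu)\,\chi^m/\cosh^2\pi\nu$, whose values are

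| $f$ | $m=0$ | $m=1$ |
|---|---|---|
| $1/(\nu^2+\frac14)$ | $\pi^2/3$ | $6\zeta_3$ |
| $1/(\nu^2+1)$ | $\pi^2/2-4$ | $8-2\pi^2(1-\ln2)$ |
| $1$ | $1$ | $2$ |

For the first two rows, extend the integral to the whole line, replace $\chi$ by $2\psi(1)-2\psi(\gamma)$, and sum the residues at ${\rm Re}\,\gamma>\frac12$. The last row follows from Gauss's integral for $\psi$. We obtain

$$
G^{(0)}_{13}=\frac{2\pi^2-3}{9}+\frac{R^2}4,\qquad G^{(1)}_{13}=4\zeta_3+\frac23+\frac{R^2}4 .\tag{18}
$$

For the beam–beam dipole, the integral in Eq. (3) becomes

$$
\frac1{16}\int_{-\infty}^\infty d\nu\,\frac{F(\gamma)\,e^{t\chi}}{\bar\gamma\sin\pi\gamma},\qquad
F(\gamma)=\frac{4(2+3\gamma\bar\gamma)\,Q_{\gamma-1}(-X_{12})}{\gamma(\frac32-\gamma)(\frac12+\gamma)}.\tag{19}
$$

At small $R$, $Q_{\gamma-1}\simeq R^{2\gamma}\Gamma^2(\gamma)/[2\Gamma(2\gamma)]$, so the singularity at $\gamma=1$ dominates. There $\chi=1/\bar\gamma+\mathcal O(\bar\gamma^2)$ and $F=16R^2/3$. With $\ell=\frac{19}6-2\ln R$, the derivatives are $(\ln F)'=-\ell$ and $(\ln F)''=\frac{151}{36}-\frac{\pi^2}3$. The residue gives

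$$
G^{(0)}_{12}=\frac23R^2\ell,\qquad G^{(1)}_{12}=\frac{R^2}{3}\Big(\ell^2+\frac{151}{36}\Big).\tag{20}
$$

With $a_s=\alpha_s(\mu_H)/\pi$ and $\beta_0=23/3$, Eq. (2) expands as

$$
p_B=T_R\sum_{i<j}C_{ij}\Big[a_s^2L\,G^{(0)}_{ij}+\frac{a_s^3L^2}{2}\big(\beta_0G^{(0)}_{ij}+C_AG^{(1)}_{ij}\big)+\dots\Big].\tag{21}
$$

The first term is the NNLO logarithm studied in [6,7]. The second gives the $\mathcal O(\alpha_s^4)$ double logarithm of the $Z+b$-jet cross-section. For the radius $R=0.5$ used in [1],

$$
p_{qg\to Zq}\simeq1.9\,a_s^2L+15\,a_s^3L^2,\qquad p_{q\bar q\to Zg}\simeq2.8\,a_s^2L+23\,a_s^3L^2.\tag{22}
$$

**Cross-checks.** We test Eq. (3) in three ways.

1. A veto on a region rejects a pair with weight $\frac12(\Theta_++\Theta_-)+\frac12S$, where $\Theta_\pm$ indicate that the quarks enter it. The last term is non-global. For a hemisphere ($X=1$) it gives $-8G^{(0)}=\frac83-\frac{16\pi^2}9$ as the coefficient of $(\alpha_s/4\pi)^2C_FT_Rn_f$ times the logarithm. This is the known two-loop value [17].

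2. A small cone far from both emitters has area $\pi R^2$, and the gluon density is $\alpha_sC_{12}/\pi^2$ per unit area and $\ln\mu$. Each gluon yields two quarks separated by more than $R$ with probability $(\alpha_sT_R/3\pi)\ln R^{-2}$. The product reproduces the logarithm in $G^{(0)}_{12}$.

3. Equation (19) has a pole at $\gamma=\frac32$, which would produce an odd power $R^3$. It contributes $-\frac\pi{12}e^{-4(1-\ln2)t}Q_{1/2}(-X_{12})$. The separately derived discrete term in Eq. (3) cancels it for every $t$.

**Size of the resummed corrections.** In the narrow-jet limit only $G(t,1)$ contributes. The $\nu$ integral then has a positive weight. Its total is $N=G^{(0)}+\pi^2/24\simeq2.271$, and the mean eigenvalue is $\bar\chi=[G^{(1)}-\frac{\pi^2}6(1-\ln2)]/N\simeq2.188$. Jensen's inequality and $\chi\le4\ln2$ give

$$
Ne^{\bar\chi t}\;\le\;G(t,1)+\frac{\pi^2}{24}e^{-4(1-\ln2)t}\;\le\;Ne^{4t\ln2}.\tag{23}
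$$

To isolate the effect of the gluon cascade, divide $p_B$ by its value with $G$ frozen at $t=0$, keeping the running coupling in both. For one-loop running and $r=\alpha_s(m_b)/\alpha_s(\mu_H)$, the ratio is

$$
\mathcal E=\frac1{r-1}\int_1^rdr'\,\frac{G(\frac{18}{23}\ln r',1)}{G(0,1)}.
$$

It is the same for quark and gluon jets, and the bounds (23) integrate to powers of $r$. Taking $\alpha_s(M_Z)=0.118$, $m_b=4.92$ GeV and $\mu_H=p_T/2$, they give

| $p_T$ [GeV] | $L$ | $r$ | $\mathcal E$ |
|---|---|---|---|
| 100 | 2.3 | 1.58 | 1.7–2.0 |
| 300 | 3.4 | 1.85 | 2.1–2.6 |
| 1000 | 4.6 | 2.15 | 2.5–3.4 |

These intervals bound the leading-logarithmic formula. They are not estimates of its theoretical uncertainty.

## Discussion and Conclusions

We have extended the $\mathcal O(\alpha_s^3)$ description of $Z+b$-jet production by resumming the leading soft mass logarithms for standard anti-$k_T$ jets. The additional term in Eq. (1) is a reweighting of Born events, so it needs no new loop amplitudes or shower model. The function $G$ is process independent and applies equally to charm jets.

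The higher-order terms are not reproduced by running the coupling alone. For narrow jets the cascade contributes $C_AG^{(1)}\simeq16.4$ to Eq. (21), compared with $\beta_0G^{(0)}\simeq14.3$ from the running. Together they make the double logarithm about 80% of the NNLO logarithm at $p_T=100$ GeV.

The result neglects the Glauber terms, power corrections, and terms of relative order $\alpha_s^{n+2}L^n$. The last class includes multiple straddling pairs, so $p_B\ll1$ is required. It also includes next-to-leading BFKL corrections, which are often sizeable. Near the 30 GeV threshold of [1], $L\simeq1$ and fixed order remains the appropriate description. We have not performed a convolution with parton distributions or a comparison with data.

Measurements which tag any jet containing a $b$-hadron still need a correction for jets that contain both members of a pair. For a light jet and a single pair, the tagging probability is $\frac12(\bar n+p_B)$, where $\bar n$ is the mean number of heavy quarks and antiquarks in the jet. Combining the present result with a resummed $\bar n$ is therefore a natural next step towards removing the unfolding altogether.
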